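\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),font=\upshape}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{hyp}{Assumption}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathsf{T}}
\DeclareMathOperator{\av}{av}

\title{Optimal Estimation of Bergomi-Type Volatility Models and Their Roughness from Noisy Option Panels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
In a Bergomi-type model, a few Brownian factors move the whole forward variance curve, and a deterministic kernel specifies how strongly each maturity responds \cite{Bergomi}. Sums of exponentials give the classical Markovian models. A power law gives the rough Bergomi model \cite{BFG}, and a shifted power law gives a path-dependent model that is not rough. Which of these describes the market is disputed \cite{GJR,GEA,AJL}. This paper determines how accurately the kernel, and its singularity at the origin, can be learned from a time series of option prices observed with error.

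From $n$ prices of the underlying asset, the Hurst index $H$ of volatility can be estimated at the rate $n^{-1/(4H+2)}$ and no faster \cite{CHLRS}. Several works turn to options instead. Short-dated implied volatility serves as a proxy for spot volatility in \cite{LMPR}, and $H$ is read off a short-maturity expansion of option portfolios in \cite{CT}. Parametric inference from noisy option panels is developed in \cite{AFT} for models with a finite-dimensional state. Fukasawa and Tomita \cite{FT} posed the problem of estimating the kernel from option time series, where the state is a curve. They obtained the rate $\sqrt n$ for smooth one-factor kernels, and found scale and shape hard to separate in practice. Tomita \cite{Tomita} reached the same rate for singular one-factor kernels. Both papers assume exact observations, and neither gives a lower bound.

We work with the model
\begin{equation}\label{eq:model}
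\frac{dV_t^u}{V_t^u}=k(u-t)\cdot dW_t,\qquad I_t^T\coloneqq\int_t^TV_t^u\,du,
\end{equation}
where $V_t^u$ is the forward variance, $W$ is an $m$-dimensional Brownian motion, and the $\R^m$-valued kernel $k$ may be singular at zero. As in \cite{FT}, the data are values of $I_t^T$, which is the price of a static portfolio of options with maturity $T$. We observe it with error on $n$ dates and at about $d$ maturities per date, so there are about $N=nd$ quotes. The initial curve and the size of the errors are unknown.

Our first result concerns parametric kernels. Despite the errors, \emph{all parameters, scale included, can be estimated at the rate $\sqrt{nd}$}. We construct an asymptotically mixed normal estimator, with feasible standard errors and a chi-square test of the kernel family. We also find the exact local asymptotic minimax risk and show that the estimator attains it as the number of test functions grows. The result covers the rough Bergomi, shifted power-law and two-factor Bergomi models. It needs only $n^\kappa\le d=O(n)$ for some $\kappa>0$, with $d/n$ convergent.

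In a parametric family, $H$ is identified by long maturities, so its estimate need not reflect roughness. Our second result therefore drops the parametric form. Suppose only that the kernel is smooth away from zero, with the natural derivative bounds, and that $k(x)=x^{H-1/2}(\eta+O(x^\beta))$ as $x\to0$. The number of factors is unknown. If the maturities are dense enough, \emph{the minimax rate for $H$ is}
\[
N^{-\beta/(2\beta+2H+1)} .
\]
For $\beta=1$ and $d\asymp n$ this is $n^{-2/(3+2H)}$. When $H<1/2$, it is faster than the rate $n^{-1/2}$ given by $n$ exact observations of a fractional Brownian log-volatility \cite{BF}. A studentized limit theorem yields a test of $H=1/2$ against roughness.

The method uses the degeneracy of the noise, which \cite{FT} removes through a proxy distribution. As in \cite{Tomita}, we pass to logarithms:
\[
d\log V_t^u=k(u-t)\cdot dW_t-\tfrac12|k(u-t)|^2dt .
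\]
Integrate in $u$ against a function orthogonal to the components of $k$. The Brownian motion disappears, and a deterministic identity remains. Its validity fixes the shape of $k$, and the It\^o term fixes the scale. The precision is then limited by the number of quotes and not by the number of Brownian increments. That a factor structure can give fast rates was shown for a two-factor term structure model without observation errors in \cite{FGH}.

Two things must be overcome. First, the logarithm of a curve fitted on one date is biased, and the bias does not average out over dates. We remove it to high order by Taylor expansion and sample splitting, a device taken from functional estimation \cite{INK,KL}. Second, efficiency requires that the identities above contain all the information in the panel, although the latent path enters every quote. We prove this by characterizing the nuisance directions through a partial differential equation. Minimum chi-square estimation \cite{Ferguson}, efficiency through a growing set of moments \cite{Chamberlain} and the Bayesian route to minimax bounds \cite{LY} are classical. The alternatives in our lower bound for $H$ are modelled on those used for tail indices in \cite{HW}.

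We assume more smoothness of the initial curve than \cite{FT,Tomita}, equally spaced maturities, and independent centered errors. The paper contains no numerical study.

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:estimates} collects the estimates on which all proofs rest. Mixed normality is proved in Section~\ref{sec:normal}, efficiency in Section~\ref{sec:eff}, and the results on roughness in Section~\ref{sec:rough}.

\section{Statement of Results}\label{sec:results}
\subsection{Notation and Assumptions.}
Let $W$ be an $m$-dimensional standard Brownian motion on $(\Omega,\mathscr F,(\mathscr F_t),P)$. For $0\le t\le1$ and $t<u\le t+1$, put $V_t^u\coloneqq\exp L_t^u$, where
\begin{equation}\label{eq:L}
L_t^u\coloneqq\nu(u)+\int_0^tk(u-s)\cdot dW_s-\frac12\int_0^t|k(u-s)|^2ds ,
\end{equation}
and define $I_t^T$ by \eqref{eq:model}. We call $x=u-t$ the tenor and write $v(t,x)\coloneqq V_t^{t+x}$. On the square $\mathbb S\coloneqq(0,1)^2$ of pairs $(t,x)$, the time derivative at fixed maturity is $D\coloneqq\partial_t-\partial_x$. We write $\langle f,g\rangle\coloneqq\int_0^1fg\,dx$, $\psi_t\coloneqq\psi(t,\cdot)$ and $k'\coloneqq\partial_xk$.

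Let $t_i\coloneqq i/n$, $t_i^*\coloneqq t_i-1/(2n)$, $T_j\coloneqq j/d$, $x_{ij}\coloneqq T_j-t_i$ and $N\coloneqq nd$. The observations are
\begin{equation}\label{eq:obs}
Y_{ij}\coloneqq I_{t_i}^{T_j}+x_{ij}\,\tau(t_i,x_{ij})\,\varepsilon_{ij},\qquad 0\le i\le n,\quad 1/d\le x_{ij}\le1 .
\end{equation}
Thus $\tau$ is the standard deviation of the error in the variance swap rate $I_t^T/(T-t)$.

\begin{hyp}\label{A1}
For some $\kappa\in(0,1)$ we have $d\ge n^\kappa$, and $d/n\to\lambda\in[0,\infty)$ as $n\to\infty$.
\end{hyp}
\begin{hyp}\label{A2}
The $\varepsilon_{ij}$ are defined on an extension of $\Omega$. They are i.i.d.\ and independent of $\mathscr F$, with mean zero, variance one and finite moments of all orders. The unknown function $\tau$ is continuous and positive on $[0,1]^2$.
\end{hyp}
\begin{hyp}\label{A3}
The functions $\nu$ and $k$ are deterministic and smooth on $(0,2]$. There are $\gamma\in(0,1/2)$ and constants $C_p$ such that
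\[
|\nu^{(p)}(x)|\le C_px^{-p},\qquad|k^{(p)}(x)|\le C_px^{\gamma-1/2-p},\qquad p\ge0 .
\]
\end{hyp}
These three assumptions are in force throughout. The next two are used only in the parametric problem.
\begin{hyp}\label{A4}
$k=k(\theta,\cdot)$ for an interior point $\theta$ of a compact set $\Theta\subset\R^q$. The map $k(\xi,x)$ is smooth on $\mathcal O\times(0,2]$ for an open set $\mathcal O\supset\Theta$. Together with its first two $\xi$-derivatives, it satisfies the bounds of Assumption~\ref{A3} uniformly on $\Theta$. For each $\xi\in\Theta$, the components of $k(\xi,\cdot)$ span an $m$-dimensional space $\mathcal V(\xi)$ of functions on $(0,1)$.
\end{hyp}
For $y\in\R^q$, we write $\partial_y$ for the parameter derivative in the direction $y$.
\begin{hyp}\label{A5}
(i) If $\mathcal V(\xi)=\mathcal V(\theta)$ and $|k(\xi,\cdot)|^2-|k(\theta,\cdot)|^2\in\mathcal V(\theta)$, then $\xi=\theta$.
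(ii) If $\partial_y|k(\theta,\cdot)|^2$ and all components of $\partial_yk(\theta,\cdot)$ lie in $\mathcal V(\theta)$, then $y=0$.
\end{hyp}
\begin{rem}
Assumptions~\ref{A4} and~\ref{A5} hold on compact parameter sets for the rough Bergomi kernel $\eta x^{H-1/2}$ with $\eta>0$ and $0<H<1/2$. They also hold for $\eta(x+c)^{H-1/2}$ with $\eta,c>0$ and $H<1/2$, all three unknown. Indeed, $\mathcal V$ determines $H$ and $c$, and then $k^2\notin\mathcal V$ determines $\eta$. Part (ii) follows in the same way, since $1$, $\log(x+c)$ and $(x+c)^{-1}$ are linearly independent. The two-factor Bergomi kernel
\[
\bigl(\eta_1e^{-b_1x}+\varrho\eta_2e^{-b_2x},\ \sqrt{1-\varrho^2}\,\eta_2e^{-b_2x}\bigr),\qquad\eta_1,\eta_2>0,\quad|\varrho|<1,
\]
is covered when $0<b_1<b_2\ne2b_1$. In that case the exponents $b_1,b_2,2b_1,b_1+b_2,2b_2$ are distinct.
\end{rem}

All our estimators start from a nearly unbiased estimate of the curve $L_{t_i}^{\cdot}$ at tenors of order $h\in(0,1]$. Fix an integer $R\ge9/\kappa$. Fix $\rho\in C_c^\infty(-1,1)$ with $\int\rho=1$ and $\int x^p\rho(x)dx=0$ for $1\le p<10R$. Put $d_h\coloneqq dh$, $b\coloneqq hd_h^{-1/10}$ and $\rho_b\coloneqq b^{-1}\rho(\cdot/b)$. For each residue $l$ modulo $R$, let
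\[
\hat V_{i,l}(u)\coloneqq\frac Rd\sum_{j\equiv l}\rho_b'(u-T_j)Y_{ij},\qquad\check V_{i,l}\coloneqq\hat V_{i,l}\vee d_h^{-1},
\]
and define
\begin{equation}\label{eq:Lhat}
\hat L_i^h\coloneqq\frac1R\sum_l\left[\log\check V_{i,l}+\sum_{r=1}^{R-1}\frac{(-1)^{r-1}}r\prod_{s=1}^r\left(\frac{\hat V_{i,l+s}}{\check V_{i,l}}-1\right)\right].
\end{equation}
For a test function $\psi\in C_c^\infty((0,1)\times(0,h))$, set
\begin{equation}\label{eq:Zhat}
\hat Z^h(\psi)\coloneqq\sum_{i=1}^n\int\psi(t_i^*,u-t_i^*)\bigl(\hat L_i^h(u)-\hat L_{i-1}^h(u)\bigr)du .
\end{equation}

\subsection{Asymptotic Mixed Normality.}
Here $h=1$. Fix linearly independent functions $\phi_1,\phi_2,\ldots$ whose span is dense in $C_c^\infty(0,1)$. For $K\ge1$, let $\bm\phi\coloneqq(\phi_1,\ldots,\phi_K)^\tr$, $\bar{\bm\phi}\coloneqq\int_0^1\bm\phi$ and $\psi_{pr}(t,x)\coloneqq\phi_r(t)\phi_p(x)$. We reduce the data to the matrix $\hat{\mathsf Z}\coloneqq[\hat Z^1(\psi_{pr})]_{p,r\le K}$. It approximates $\mathsf Z(\theta,\mathsf W)$, where $\mathsf W\coloneqq\int_0^1dW_t\,\bm\phi(t)^\tr$ and, for $\mathsf w\in\R^{m\times K}$,
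\[
\mathsf Z(\xi,\mathsf w)\coloneqq\mathsf K(\xi)\mathsf w-\tfrac12\mathsf Q(\xi)\bar{\bm\phi}^\tr,\quad
\mathsf K(\xi)\coloneqq\langle\bm\phi,k(\xi,\cdot)^\tr\rangle,\quad
\mathsf Q(\xi)\coloneqq\langle\bm\phi,|k(\xi,\cdot)|^2\rangle .
\]
We identify $K\times K$ matrices with vectors and write $|z|_S^2\coloneqq z^\tr S^{-1}z$.

Let $\mathcal H\coloneqq L^2(\mathbb S)\oplus L^2((0,1);\R^m)$ and $\bar\lambda\coloneqq\sqrt{\lambda/12}$. For $\psi\in C_c^\infty(\mathbb S)$, define
\begin{equation}\label{eq:Psi}
\Psi(\psi)\coloneqq\Bigl(x\tau\,\partial_x(D\psi/v),\ -\bar\lambda\langle\psi_t,k'\rangle\Bigr)\in\mathcal H .
\end{equation}
The first component accounts for the observation errors, and the second for the motion of $W$ between dates. Let $\Sigma$ be the Gram matrix of the $\Psi(\psi_{pr})$, $p,r\le K$.

To estimate $\Sigma$, let $\tilde\theta$ be the first component of a minimizer of $|\hat{\mathsf Z}-\mathsf Z(\xi,\mathsf w)|$ over $\Theta\times\R^{m\times K}$. Put
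\[
J_{ij}(\psi)\coloneqq\frac{\partial_xD\psi(t_i,x_{ij})}{\check V_{i,0}(T_j)}-\frac{D\psi(t_i,x_{ij})\,\hat V_{i,0}'(T_j)}{\check V_{i,0}(T_j)^2}.
\]
The entry of $\hat\Sigma$ indexed by $\psi,\tilde\psi\in\{\psi_{pr}\}$ is
\[
\frac1{2N}\sum_{i,j}J_{ij}(\psi)J_{ij}(\tilde\psi)(Y_{i,j+1}-Y_{ij})^2+\frac d{12n}\int_0^1\langle\psi_t,k'(\tilde\theta,\cdot)\rangle\cdot\langle\tilde\psi_t,k'(\tilde\theta,\cdot)\rangle\,dt .
\]
If $\hat\Sigma$ is singular, we replace it by the identity. Our estimator $(\hat\theta_K,\hat{\mathsf w})$ is a measurable minimizer of
\[
U_K(\xi,\mathsf w)\coloneqq|\hat{\mathsf Z}-\mathsf Z(\xi,\mathsf w)|_{\hat\Sigma}^2 .
\]
Define a random $q\times q$ matrix $\mathcal I_K$ by
\begin{equation}\label{eq:IK}
y^\tr\mathcal I_Ky\coloneqq\min_{\mathsf w}|\partial_y\mathsf Z(\theta,\mathsf W)+\mathsf K(\theta)\mathsf w|_\Sigma^2 ,
\end{equation}
and define $\hat{\mathcal I}_K$ likewise from $(\hat\theta_K,\hat{\mathsf w},\hat\Sigma)$. Let $\zeta\sim\mathcal N(0,\mathrm{Id}_q)$ be independent of $\mathscr F$.

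\begin{thm}\label{thm:normal}
Under Assumptions~\ref{A1}--\ref{A5}, there is a nonrandom $K_0$ such that the following holds for every $K\ge K_0$. The matrix $\mathcal I_K$ is almost surely positive definite, $\hat{\mathcal I}_K\to\mathcal I_K$ in probability, and $\mathscr F$-stably in law
\[
\sqrt N(\hat\theta_K-\theta)\to\mathcal I_K^{-1/2}\zeta,\qquad N\,U_K(\hat\theta_K,\hat{\mathsf w})\to\chi^2_{K^2-mK-q}.
\]
\end{thm}
\noindent Section~\ref{sec:normal} contains the proof.

\begin{rem}
Stable convergence is preserved when $P$ is replaced by an equivalent measure with an $\mathscr F$-measurable density. So the theorem holds under the physical measure, whatever the variance risk premium. It also shows that scale and shape are not weakly identified in this asymptotic regime.
\end{rem}

\subsection{Asymptotic Efficiency.}
A perturbation $f$ of $\log v$ changes the mean of the standardized quotes, to first order, by
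\[
\mathcal Bf(t,x)\coloneqq\frac1{x\tau(t,x)}\int_0^xv(t,r)f(t,r)\,dr .
\]
Let $\dot L_y\coloneqq\partial_y\log v$, computed from \eqref{eq:L} with $W$ and $\nu$ fixed. For $\mu\in C^\infty[0,2]$ and $w,g\in C_c^\infty((0,1);\R^m)$, let
\[
A(\mu,w,g)(t,x)\coloneqq\mu(t+x)+k(x)\cdot w(t)+\int_0^tk'(t+x-s)\cdot\bigl(w(s)+\bar\lambda g(s)\bigr)ds .
\]
Here $\mu$ perturbs the initial curve, $w$ perturbs $W$, and $g$ perturbs $W$ between dates only. The efficient information is the random matrix $\mathcal I$ given by
\begin{equation}\label{eq:I}
y^\tr\mathcal Iy\coloneqq\inf_{\mu,w,g}\Bigl\{\bigl\|\mathcal B\bigl(\dot L_y+A(\mu,w,g)\bigr)\bigr\|_{L^2}^2+\|g\|_{L^2}^2\Bigr\}.
\end{equation}
Let $\ell\colon\R^q\to[0,\infty)$ be bounded, continuous and even, with convex sublevel sets. Let $\mathcal C$ range over the nonempty bounded subsets of finite-dimensional subspaces of $\R^q\times C^\infty[0,2]$. The local maximal risk of an estimator $T$ is
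\[
\mathcal R_n(T,\mathcal C)\coloneqq\sup_{(y,\mu)\in\mathcal C}E_{\theta+y/\sqrt N,\ \nu+\mu/\sqrt N}\bigl[\ell\bigl(\sqrt N(T-\theta)-y\bigr)\bigr].
\]

\begin{thm}\label{thm:eff}
Suppose that Assumptions~\ref{A1}--\ref{A5} hold.
\begin{enumerate}
\item $\mathcal I_K\uparrow\mathcal I$ almost surely as $K\to\infty$.
\item For every $\mathcal C$, $\lim_{K\to\infty}\lim_{n\to\infty}\mathcal R_n(\hat\theta_K,\mathcal C)=E[\ell(\mathcal I^{-1/2}\zeta)]$.
\item If the $\varepsilon_{ij}$ are Gaussian, then
\[
\sup_{\mathcal C}\liminf_{n\to\infty}\inf_T\mathcal R_n(T,\mathcal C)=E[\ell(\mathcal I^{-1/2}\zeta)],
\]
where the infimum is over all estimators, including those that use $\tau$.
\end{enumerate}
\end{thm}
\noindent Section~\ref{sec:eff} contains the proof. The expectations integrate over $W$, so (iii) is a bound for the actual experiment \eqref{eq:obs}, in which the path is random and latent.

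\subsection{Roughness without a Parametric Kernel.}
Fix $\beta>0$, $0<H_-<H_+<1$ and constants $C_p$ with $C_0\ge2$. Let $\mathscr K$ be the set of smooth $k\colon(0,2]\to\R^m$ for which there are $H=H(k)\in[H_-,H_+]$ and $\eta\in\R^m$ with $|\eta|\ge1/C_0$ such that
\begin{equation}\label{eq:class}
|x^{1/2-H}k(x)-\eta|\le C_0x^\beta,\qquad|k^{(p)}(x)|\le C_px^{H-1/2-p}\quad(p\ge0).
\end{equation}
These kernels satisfy Assumption~\ref{A3} uniformly. The kernel $\eta x^{H-1/2}e^{-cx}$ has $\beta=1$. Any kernel smooth on $[0,2]$ with $k(0)\ne0$ has $H=1/2$ and $\beta=1$. This includes the classical Bergomi models and the shifted power law.

Fix a probability density $\phi\in C_c^\infty(1/2,1)$ and write $\phi_s\coloneqq s^{-1}\phi(\cdot/s)$. Fix $a\in C_c^\infty(0,1)$ with $a(1-t)=-a(t)$ and $\int a^2=1$. For $h$ a multiple of $1/n$, use the three scales $s_0\coloneqq1/\log n$, $s_1\coloneqq h$, $s_2\coloneqq2h$ and the functions
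\[
\phi^{(0)}\coloneqq\phi_{s_0},\qquad\phi^{(1)}\coloneqq\phi_h,\qquad\phi^{(2)}\coloneqq\tfrac12\bigl[\phi_{2h}(\cdot-\tfrac1{2n})+\phi_{2h}(\cdot+\tfrac1{2n})\bigr].
\]
For $0\le l<\lfloor1/h\rfloor$, let $a_l(t)\coloneqq a(t/h-l)$ and $Z_l^{(r)}\coloneqq\hat Z^{s_r}(a_l\otimes\phi^{(r)})$. Define
\[
\hat H(h)\coloneqq\frac12+\log_2\frac{\sum_lZ_l^{(2)}Z_l^{(0)}}{\sum_lZ_l^{(1)}Z_l^{(0)}},\qquad
\hat s(h)^2\coloneqq\frac{\sum_l\bigl(Z_l^{(2)}-2^{\hat H(h)-1/2}Z_l^{(1)}\bigr)^2\bigl(Z_l^{(0)}\bigr)^2}{\bigl(\log2\,\sum_lZ_l^{(2)}Z_l^{(0)}\bigr)^2},
\]
with arbitrary values when these are undefined. The longer tenors in $Z^{(0)}$ act as an instrument for the unobserved shocks. The number of factors $m$ is not used.

\begin{pro}\label{pro:H}
Let $k\in\mathscr K$. Suppose that $dh\ge n^\kappa/2$, that $h\le n^{-c}$ for some $c>0$, and that $\epsilon_n\coloneqq N^{-1/2}h^{-H-1/2}\to0$. Then
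\[
\hat H(h)-H=O_P(h^\beta+\epsilon_n),
\]
and this remains true if $k\in\mathscr K$ varies with $n$. If moreover $h^\beta=o(\epsilon_n)$, then $(\hat H(h)-H)/\hat s(h)\to\mathcal N(0,1)$ in law.
\end{pro}

Put $h_N(H)\coloneqq N^{-1/(2\beta+2H+1)}$ and $r_N(H)\coloneqq h_N(H)^\beta$. Let $h(H)$ be the largest number of the form $2^j/n$ not exceeding $h_N(H)$. Let $\tilde H$ be the projection of $\hat H(h(H_+))$ onto $[H_-,H_+]$, and set $\hat H\coloneqq\hat H(h(\tilde H))$.

\begin{thm}\label{thm:H}
Suppose that Assumptions~\ref{A1}--\ref{A3} hold and that $d\,h_N(H_-)\ge n^\kappa$.
\begin{enumerate}
\item The estimator $\hat H$ satisfies
\[
\lim_{C\to\infty}\limsup_{n\to\infty}\sup_{k\in\mathscr K}P_k\bigl(|\hat H-H(k)|>Cr_N(H(k))\bigr)=0 .
\]
\item Let the $\varepsilon_{ij}$ be Gaussian, and let the constants in \eqref{eq:class} exceed certain absolute constants $C_p^*$. For each $H_0\in(H_-,H_+]$ there is $c>0$ such that
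\[
\liminf_{n\to\infty}\inf_T\sup_kP_k\bigl(|T-H(k)|\ge c\,r_N(H_0)\bigr)\ge\frac14 ,
\]
where $k$ ranges over the kernels in $\mathscr K$ with $|H(k)-H_0|\le r_N(H_0)$. This holds even if $T$ may use $W$, $\nu$ and $\tau$.
\end{enumerate}
\end{thm}
\noindent Section~\ref{sec:rough} contains the proofs of both statements.

\begin{rem}
We are free to take $\kappa$ small, at the price of a larger $R$. The condition on $d$ then holds whenever $\beta\ge1$ and $d\ge\sqrt n$, which includes the regime $d\gg\sqrt n$ of \cite{FT}. It also holds when $d\asymp n$ and $\beta+H_->1/2$. For $\beta=1$, Proposition~\ref{pro:H} with $N^{-1/2}\ll h\ll N^{-1/4}$ gives a test of $H=1/2$ with asymptotically exact level.
\end{rem}

\section{Some Estimates}\label{sec:estimates}
Let $\|W\|$ be the H\"older norm of $W$ on $[0,1]$ with exponent $(1-\gamma)/2$. The letter $C$ denotes constants, and $M\ge1$ denotes finite nondecreasing functions of $\|W\|$. Both may change from line to line. They depend only on the constants in the assumptions, on $\tau$, on the law of the errors, and on fixed exponents and test functions. We write $E_{\mathscr F}$ and $\|\cdot\|_p$ for the expectation and the $L^p$ norm conditional on $\mathscr F$.

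\begin{lem}\label{lem:path}
For each $p\ge0$, the function $\partial_x^p\log v$ is continuous on $[0,1]\times(0,1]$ and bounded by $Mx^{-p}$. Under Assumption~\ref{A4}, the same holds for the first two parameter derivatives of $\log v$. In particular, $|\partial_x^pv|+|\partial_x^p(1/v)|\le Mx^{-p}$.
\end{lem}
\begin{proof}
Integration by parts gives the version of the stochastic integral that we use:
\begin{equation}\label{eq:ibp}
\int_0^tk(t+x-s)\cdot dW_s=k(t+x)\cdot W_t+\int_0^tk'(t+x-s)\cdot(W_s-W_t)\,ds .
\end{equation}
Its $p$th derivative in $x$ is at most
\[
C\|W\|\Bigl[(t+x)^{\gamma/2-p}+\int_0^1(x+r)^{\gamma/2-1-p}dr\Bigr]\le C\|W\|x^{-p}.
\]
The other two terms of \eqref{eq:L} are $\nu(t+x)$ and $-\frac12\int_x^{t+x}|k|^2$. They obey the bound by Assumption~\ref{A3}. The parameter derivatives are treated identically.
\end{proof}

\begin{lem}\label{lem:date}
Fix $\delta\in(0,1/2)$ and $p\ge2$, and let $d_h$ exceed a constant depending on $\delta$. Let $f$ be a deterministic smooth function supported in $t_i+[\delta h,(1-\delta)h]$, with $|f^{(r)}|\le h^{-1-r}$ for $r\le2$. Then
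\[
\int f(u)\bigl(\hat L_i^h(u)-L_{t_i}^u\bigr)du=\mathcal E_i(f)+\mathcal E_i'(f),\quad
\mathcal E_i(f)\coloneqq-\frac1d\sum_j\Bigl(\frac f{V_{t_i}}\Bigr)'(T_j)\,x_{ij}\tau(t_i,x_{ij})\varepsilon_{ij},
\]
where
\[
\|\mathcal E_i(f)\|_p\le Md_h^{-1/2},\qquad\|\mathcal E_i'(f)\|_p\le Md_h^{-3/5},\qquad|E_{\mathscr F}\mathcal E_i'(f)|\le Md_h^{-R/3}.
\]
Moreover, for $h=1$ and $u-t_i\in[\delta,1-\delta]$,
\begin{equation}\label{eq:plug}
\|1/\check V_{i,0}(u)-1/V_{t_i}^u\|_p+\|\hat V_{i,0}'(u)-\partial_uV_{t_i}^u\|_p\le Md^{-1/4}.
\end{equation}
\end{lem}
\begin{proof}
Divide the tenors and the quotes by $h$. This turns the problem into the one with $h=1$ and mesh $1/d_h$, and it preserves the bounds of Lemma~\ref{lem:path}. So let $h=1$ and $b=d^{-1/10}$. We drop the index $i$, fix $u$ in the support of $f$ and write $V=V_{t_i}^u$. We may assume $d\ge M$, since otherwise the bounds follow by enlarging $M$.

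The mean $E_{\mathscr F}\hat V_l$ is a Riemann sum, with mesh $R/d$, of the compactly supported function $T\mapsto\rho_b'(u-T)I_{t_i}^T$. Its $r$th derivative has $L^1$ norm at most $Mb^{-1-r}$. By Poisson summation, the sum differs from the integral by at most $Md^{-r}b^{-1-r}$, for any $r\ge2$. The integral is $\int\rho_b(u-T)V_{t_i}^TdT=V+O(Mb^{10R})$. Put $U_l\coloneqq\hat V_l-E_{\mathscr F}\hat V_l$. With the Marcinkiewicz--Zygmund inequality we obtain, for every $p$,
\begin{equation}\label{eq:Vhat}
|E_{\mathscr F}\hat V_l-V|\le Md^{-R},\qquad\|U_l\|_p\le C(db^3)^{-1/2}=Cd^{-7/20}.
\end{equation}
Hence the event $\{\max_l|\hat V_l-V|>V/2\}$ has conditional probability at most $Md^{-r}$ for every $r$. Every term of \eqref{eq:Lhat} has $L^p$ norm at most $Md^R$, so this event contributes negligibly to all the bounds. Outside it, $\check V_l=\hat V_l$. The same argument gives \eqref{eq:plug}, because the noise in $\hat V_0'$ has order $(db^5)^{-1/2}=d^{-1/4}$.

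Consider the bias. Given $\mathscr F$, the $R$ variables $\hat V_l$ are independent. Condition also on $\hat V_l$, with $|\hat V_l-V|\le V/2$. By \eqref{eq:Vhat}, the $l$th summand of \eqref{eq:Lhat} then has mean
\[
\log\hat V_l+\sum_{r=1}^{R-1}\frac{(-1)^{r-1}}r\Bigl(\frac V{\hat V_l}-1\Bigr)^r+O(Md^{-R})=\log V+O\bigl(M|\hat V_l-V|^R+Md^{-R}\bigr).
\]
Thus $|E_{\mathscr F}\hat L-\log V|\le Md^{-7R/20}$. Since $\mathcal E(f)$ is centered, this bounds $E_{\mathscr F}\mathcal E'(f)$.

For the fluctuation, expand the $l$th summand to first order. The terms in $\hat V_l-V$ cancel, and we are left with $\log V+U_{l+1}/V$, up to $Md^{-7/10}$ in $L^p$. Averaging over $l$ and integrating by parts,
\[
\int\frac f{V}\,\frac1R\sum_lU_l\,du=-\frac1d\sum_jx_j\tau(t_i,x_j)\varepsilon_j\int(f/V)'(u)\rho_b(u-T_j)\,du .
\]
The last integral differs from $(f/V)'(T_j)$ by at most $Mb$. The Marcinkiewicz--Zygmund inequality bounds the resulting error by $Mbd^{-1/2}=Md^{-3/5}$, and it bounds $\mathcal E(f)$ by $Md^{-1/2}$.
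\end{proof}

We next decompose \eqref{eq:Zhat}. Let $Z(\psi)$ be the same sum with $L_{t_i}$ in place of $\hat L_i^h$. By the stochastic Fubini theorem,
\begin{equation}\label{eq:signal}
Z(\psi)=\sum_{i=1}^n\int_{t_{i-1}}^{t_i}\Bigl[\bigl\langle\psi_{t_i^*},k(\cdot+t_i^*-s)\bigr\rangle\cdot dW_s-\tfrac12\bigl\langle\psi_{t_i^*},|k|^2(\cdot+t_i^*-s)\bigr\rangle ds\Bigr].
\end{equation}
Extend $\psi$ by zero and put $f_i(u)\coloneqq\psi(t_i^*,u-t_i^*)-\psi(t_{i+1}^*,u-t_{i+1}^*)$. Summation by parts gives
\begin{equation}\label{eq:noise}
\hat Z^h(\psi)-Z(\psi)=\sum_{i=0}^n\bigl[\mathcal E_i(f_i)+\mathcal E_i'(f_i)\bigr].
\end{equation}
The summands are independent given $\mathscr F$.

For $g\in C([0,1];\R^m)$, define $b_n^g$ on each interval $[t_{i-1},t_i]$ by
\[
b_n^g(s)\coloneqq\sqrt3\,n(s-t_{i-1})(t_i-s)g(t_i^*),\qquad\text{so that}\qquad\dot b_n^g(s)=\sqrt{12}\,n(t_i^*-s)g(t_i^*).
\]

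\begin{lem}\label{lem:clt}
Let $f$ be an $\mathscr F$-measurable continuous function on $[0,1]\times(0,1]$ with $|f|\le Mx^{\gamma-1/2}$, and let $g$ be deterministic and continuous. Then
\[
G_n(f,g)\coloneqq\frac1{\sqrt N}\sum_{i,j}f(t_i,x_{ij})\varepsilon_{ij}-\int_0^1\dot b_n^g\cdot dW
\]
converges $\mathscr F$-stably to a conditionally centered Gaussian variable with variance $\|(f,g)\|_{\mathcal H}^2$. The convergence is joint for finitely many pairs.
\end{lem}
\begin{proof}
Since $x_{ij}\ge1/d$, we have
\begin{equation}\label{eq:short}
\frac1d\sum_{j:\,x_{ij}\le\delta}x_{ij}^{2\gamma-1}\le C\delta^{2\gamma}.
\end{equation}
Hence $N^{-1}\sum f(t_i,x_{ij})^2\to\|f\|_{L^2}^2$. Also $N^{-1}\max f(t_i,x_{ij})^2\le M/n$. By Lindeberg's theorem, the conditional characteristic function of the first term converges almost surely to the Gaussian one.

The second term is $\mathscr F$-measurable and jointly Gaussian with $W$. Its variance tends to $\|g\|_{L^2}^2$, and its covariance with $W_t$ is $-b_n^g(t)\to0$. It therefore converges stably to a normal variable independent of $\mathscr F$. Conditioning on $\mathscr F$ combines the two limits, and linearity gives the joint convergence.
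\end{proof}

\section{Asymptotic Mixed Normality}\label{sec:normal}
Assumptions~\ref{A1}--\ref{A5} hold in this section and the next. For later use, we let the data be generated by $(\theta_n,\nu_n)=(\theta,\nu)+N^{-1/2}(y_n,\mu_n)$, with $(y_n,\mu_n)$ in a fixed set $\mathcal C$. The estimates of Section~\ref{sec:estimates} are uniform along such sequences. The corresponding curves and their $x$-derivatives converge to those of $v$, uniformly on $x\ge\delta$. Put $\mathsf W_n\coloneqq\sum_i(W_{t_i}-W_{t_{i-1}})\bm\phi(t_i^*)^\tr$, which tends to $\mathsf W$ in probability.

\begin{lem}\label{lem:lin}
With $\mathsf G_n\coloneqq[G_n(\Psi(\psi_{pr}))]_{p,r}$,
\[
\sqrt N\bigl(\hat{\mathsf Z}-\mathsf Z(\theta_n,\mathsf W_n)\bigr)=\mathsf G_n+o_P(1).
\]
The matrix $\Sigma$ is positive definite. If $\tilde\theta\to\theta$ in probability, then $\hat\Sigma\to\Sigma$ in probability.
\end{lem}
\begin{proof}
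Let $\psi=\psi_{pr}$, and expand the integrands of \eqref{eq:signal} in $t_i^*-s$. The terms of order zero give the $(p,r)$ entry of $\mathsf Z(\theta_n,\mathsf W_n)$, up to a quadrature error $O(n^{-2})$. The first-order term of the drift integrates to zero. The first-order term of the stochastic integral, multiplied by $\sqrt N$, is
\[
\sqrt{\frac d{12n}}\int_0^1\dot b_n^g\cdot dW,\qquad g(t)=\langle\psi_t,k'(\theta_n,\cdot)\rangle .
\]
The remainders are $O_P(n^{-2})=o_P(N^{-1/2})$ by the It\^o isometry.

In \eqref{eq:noise}, we have $f_i(u)=-n^{-1}D\psi(t_i,u-t_i)+O(n^{-2})$, together with two derivatives. Hence
\[
\sqrt N\sum_i\mathcal E_i(f_i)=\frac1{\sqrt N}\sum_{i,j}\bigl[x\tau\,\partial_x(D\psi/v)\bigr](t_i,x_{ij})\,\varepsilon_{ij}+o_P(1).
\]
By Lemma~\ref{lem:date} and independence over $i$,
\[
\Bigl\|\sqrt N\sum_i\mathcal E_i'(f_i)\Bigr\|_2\le M\sqrt N\bigl(n^{-1/2}d^{-3/5}+d^{-R/3}\bigr)\le M\bigl(d^{-1/10}+n^{-2}\bigr).
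\]
This proves the expansion.

If $\partial_x(D\psi/v)=0$ and $\psi$ has compact support, then $D\psi=0$, and so $\psi=0$. The $\psi_{pr}$ are linearly independent, so $\Sigma$ is positive definite.

By \eqref{eq:plug} and H\"older's inequality, we may replace $J_{ij}(\psi)$ by $\partial_x(D\psi/v)(t_i,x_{ij})$ in $\hat\Sigma$. Given $\mathscr F$, the variables $(Y_{i,j+1}-Y_{ij})^2/2$ have bounded moments and mean $x_{ij}^2\tau(t_i,x_{ij})^2+o(1)$. They are independent in $i$ and one-dependent in $j$. So the first term of $\hat\Sigma$ converges by Chebyshev's inequality. The second converges by continuity in the parameter.
\end{proof}

\begin{lem}\label{lem:id}
There is $K_0$ such that, for $K\ge K_0$, the matrix $\mathsf K(\xi)$ has rank $m$ for all $\xi\in\Theta$. Moreover, almost surely, $\mathsf Z$ takes the value $\mathsf Z(\theta,\mathsf W)$ only at $(\theta,\mathsf W)$, and its derivative there is injective.
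\end{lem}
\begin{proof}
The compact sets $\{\xi:\operatorname{rank}\mathsf K(\xi)<m\}$ decrease in $K$. Their intersection is empty by the density of the span of the $\phi_p$, so they are empty for large $K$. For such $K$, let $\Pi(\xi)$ be the projection onto the orthogonal complement of the range of $\mathsf K(\xi)$. It is continuous in $\xi$. Put
\begin{align*}
\mathcal Y_K&\coloneqq\{y:\Pi(\theta)\partial_y\mathsf K(\theta)=0,\ \Pi(\theta)\partial_y\mathsf Q(\theta)=0\},\\
\Theta_K&\coloneqq\{\xi:\Pi(\xi)(\mathsf K(\xi)-\mathsf K(\theta))=0,\ \Pi(\xi)(\mathsf Q(\xi)-\mathsf Q(\theta))=0\}.
\end{align*}
Both families decrease in $K$. The coefficients of a vector in the range of $\mathsf K(\xi)$ are unique, so they do not depend on $K$. Density and Assumption~\ref{A5} therefore give $\bigcap_K\mathcal Y_K=\{0\}$ and $\bigcap_K\Theta_K=\{\theta\}$.

The $\mathcal Y_K$ are subspaces of $\R^q$, so $\mathcal Y_K=\{0\}$ for large $K$. Then $\theta$ is isolated in $\Theta_K$. Indeed, if $\theta\ne\xi_j\to\theta$ in $\Theta_K$, any limit point of $(\xi_j-\theta)/|\xi_j-\theta|$ lies in $\mathcal Y_K$. Thus the sets $\Theta_K\setminus\{\theta\}$ are eventually compact, and hence eventually empty.

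For large $K$ we also have $\bar{\bm\phi}\ne0$ and $K>m$. The rows of $\mathsf W$ are independent nondegenerate Gaussian vectors. Almost surely, they and $\bar{\bm\phi}^\tr$ are linearly independent. Multiplying $\mathsf Z(\xi,\mathsf w)=\mathsf Z(\theta,\mathsf W)$ on the left by $\Pi(\xi)$ now gives $\xi\in\Theta_K$. So $\xi=\theta$, and then $\mathsf w=\mathsf W$. Likewise, multiplying $\partial_y\mathsf Z(\theta,\mathsf W)+\mathsf K(\theta)\mathsf w=0$ by $\Pi(\theta)$ gives $y\in\mathcal Y_K$. So $y=0$ and $\mathsf w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textnormal{\ref{thm:normal}}]
Write $\vartheta_n\coloneqq(\theta_n,\mathsf W_n)$. Let $\hat\vartheta$ minimize the distance from $\hat{\mathsf Z}$ to $\mathsf Z(\cdot)$, for a weight matrix that converges in probability to a positive definite limit. By Lemmas~\ref{lem:clt} and~\ref{lem:lin}, $\mathsf Z(\hat\vartheta)-\mathsf Z(\vartheta_n)=O_P(N^{-1/2})$. The map $\mathsf Z$ is proper, since $\Theta$ is compact and $\mathsf K$ has full rank. Lemma~\ref{lem:id} therefore gives $\hat\vartheta\to(\theta,\mathsf W)$ in probability, and then $\hat\vartheta-\vartheta_n=O_P(N^{-1/2})$.

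We apply this first to the identity weight. It shows that $\tilde\theta$ is consistent, so $\hat\Sigma\to\Sigma$. We then apply it to $\hat\vartheta=(\hat\theta_K,\hat{\mathsf w})$, and obtain $\hat{\mathcal I}_K\to\mathcal I_K$.

Let $\dot{\mathsf Z}$ be the Jacobian of $\mathsf Z$ at $(\theta,\mathsf W)$, of rank $q+mK$. Since $\theta$ is interior, the first-order conditions hold with probability tending to one. They yield
\[
\sqrt N(\hat\vartheta-\vartheta_n)=(\dot{\mathsf Z}^\tr\Sigma^{-1}\dot{\mathsf Z})^{-1}\dot{\mathsf Z}^\tr\Sigma^{-1}\mathsf G_n+o_P(1).
\]
By Lemma~\ref{lem:clt}, $\mathsf G_n$ converges stably to a conditionally $\mathcal N(0,\Sigma)$ vector. So the limit has conditional covariance $(\dot{\mathsf Z}^\tr\Sigma^{-1}\dot{\mathsf Z})^{-1}$. Its upper left $q\times q$ block is $\mathcal I_K^{-1}$, by \eqref{eq:IK} and the Schur complement formula. Finally, $NU_K(\hat\vartheta)$ is, up to $o_P(1)$, the squared norm of the projection of $\Sigma^{-1/2}\mathsf G_n$ onto the orthogonal complement of the range of $\Sigma^{-1/2}\dot{\mathsf Z}$. This gives the chi-square limit.
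\end{proof}

\section{Asymptotic Efficiency}\label{sec:eff}
Let $\mathcal A_K$ be the set of $\psi$ in the span of $\{\psi_{pr}:p,r\le K\}$ such that $\langle\psi_t,k\rangle=0$ for all $t$. For a fixed path of $W$, define two closed subspaces of $\mathcal H$:
\[
\mathcal M\coloneqq\overline{\{\Psi(\psi):\psi\in\textstyle\bigcup_K\mathcal A_K\}},\qquad
\mathcal T\coloneqq\overline{\{(\mathcal BA(\mu,w,g),g)\}} .
\]
By Hardy's inequality and Lemma~\ref{lem:path}, $\mathcal B$ is bounded on $L^2(\mathbb S)$. By Young's inequality,
\begin{equation}\label{eq:Abound}
\|A(0,w,g)(\cdot,x)\|_{L^2(0,1)}\le Cx^{\gamma-1/2}\bigl(\|w\|_{L^2}+\|g\|_{L^2}\bigr).
\end{equation}
Hence $\mathcal T$ contains $(\mathcal BA(0,w,g),g)$ for all square integrable $w$ and $g$. We shall use two identities. The first is an integration by parts in $x$, and the second a direct computation, valid in the sense of distributions:
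\begin{equation}\label{eq:pair}
\bigl(\Psi(\psi),(\mathcal Bf,0)\bigr)_{\mathcal H}=-\iint_{\mathbb S}f\,D\psi,\qquad
DA(\mu,w,g)=k(x)\cdot w'(t)+\bar\lambda k'(x)\cdot g(t).
\end{equation}

The next lemma says that our test functions capture every direction that the nuisance parameters cannot imitate.

\begin{lem}\label{lem:dual}
$\mathcal M^\perp=\mathcal T$.
\end{lem}
\begin{proof}
For $\psi\in\mathcal A_K$ and smooth $(\mu,w,g)$, \eqref{eq:Psi} and \eqref{eq:pair} give
\[
\bigl(\Psi(\psi),(\mathcal BA(\mu,w,g),g)\bigr)_{\mathcal H}=\int_0^1\langle\psi_t,k\rangle\cdot w'(t)\,dt=0 .
\]
So $\mathcal T\subset\mathcal M^\perp$. Conversely, let $(f,g)\perp\mathcal M$. After subtracting $(\mathcal BA(0,0,g),g)\in\mathcal T$, we may assume $g=0$.

\emph{Step 1: removing $v$.} Let $\mathcal X$ be the space of functions $F$ with norm $\|F/x\|_{L^2(\mathbb S)}<\infty$. Define
\[
\mathcal UF\coloneqq\frac Fv-\int_0^xF\,\partial_r(1/v)\,dr .
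\]
This operator is bounded on $\mathcal X$, by Hardy's inequality and $|\partial_x(1/v)|\le M/x$. For almost every $t$, it satisfies $\partial_x\mathcal UF=v^{-1}\partial_xF$. An element of $\mathcal X$ is determined by its $x$-derivative, because $\mathcal X$ contains no nonzero function of $t$ alone. Therefore the same formula with $v$ and $1/v$ exchanged defines a bounded inverse, and
\begin{equation}\label{eq:U}
\mathcal U(x\tau\,\mathcal Bf_0)=\int_0^xf_0(t,r)\,dr,\qquad f_0\in L^2(\mathbb S).
\end{equation}
Put $F\coloneqq\mathcal U(x\tau f)$. The orthogonality to $\mathcal M$ says that $\iint F\,\partial_xD\psi=0$ for all $\psi\in\bigcup_K\mathcal A_K$.

\emph{Step 2: finding $w$.} Choose $\chi=(\chi_1,\ldots,\chi_m)^\tr$, with entries in the span of the $\phi_p$, such that $\langle\chi,k^\tr\rangle=\mathrm{Id}_m$. For $a$ and $\varphi$ in this span, $a\otimes(\varphi-\langle\varphi,k\rangle\cdot\chi)$ lies in some $\mathcal A_K$. Hence
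\[
\iint F\,\partial_xD(a\otimes\varphi)=\langle\varphi,k\rangle\cdot\iint F\,(a'\chi'-a\chi'')=-\langle\varphi,k\rangle\cdot\int_0^1a'w\,dt,
\]
where $w(t)\coloneqq-\langle F_t,\chi'\rangle-\int_0^t\langle F_s,\chi''\rangle ds$ is square integrable. By density, $D\partial_xF=k(x)\cdot w'(t)$ as distributions. In view of \eqref{eq:Abound} and \eqref{eq:pair}, the function
\[
F^\circ\coloneqq F-\int_0^xA(0,w,0)(t,r)\,dr
\]
belongs to $\mathcal X$ and satisfies $D\partial_xF^\circ=0$.

\emph{Step 3: finding $\mu$.} In the coordinates $(t,u)$, the last equation reads $\partial_t\partial_uF^\circ=0$ on a convex domain. So $F^\circ(t,x)=p(t+x)-c(t)$ for distributions $p$ on $(0,2)$ and $c$ on $(0,1)$. Testing in one variable on small rectangles shows that both are locally square integrable. For a compact interval $\Delta\subset(0,1)$,
\[
\int_0^1x^{-2}\|p(\cdot+x)-c\|_{L^2(\Delta)}^2\,dx<\infty .
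\]
The norm tends to $\|p-c\|_{L^2(\Delta)}$ as $x\to0$, so $c=p$ on $(0,1)$. Thus $F^\circ/x=Q_p$, where $Q_p(t,x)\coloneqq(p(t+x)-p(t))/x$.

For $\alpha<1$, let $p_\alpha(s)\coloneqq p(\alpha s+(1-\alpha)/2)$. It is square integrable on a neighborhood of $[0,2]$, and
\[
Q_{p_\alpha}(t,x)=\alpha\,Q_p\bigl(\alpha t+(1-\alpha)/2,\ \alpha x\bigr).
\]
This tends to $Q_p$ in $L^2(\mathbb S)$ as $\alpha\uparrow1$. Mollifying $p_\alpha$ amounts to mollifying $Q_{p_\alpha}$ in $t$, and the latter is square integrable for $t$ in a neighborhood of $[0,1]$. We obtain $p_j\in C^\infty[0,2]$ with $Q_{p_j}\to Q_p$ in $L^2(\mathbb S)$. Hence $\int_0^xA(p_j',w,0)\,dr\to F$ in $\mathcal X$. By \eqref{eq:U}, $\mathcal BA(p_j',w,0)\to f$ in $L^2(\mathbb S)$, so $(f,0)\in\mathcal T$.
\end{proof}

For the lower bound, we embed \eqref{eq:obs} in a larger experiment with an explicit likelihood. Fix finitely many smooth triples $(\mu_r,w_r,g_r)$. For $z=(y,z')$, put
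\[
(\mu,w,g)\coloneqq\sum_rz_r'(\mu_r,w_r,g_r),\qquad c_n\coloneqq N^{-1/2}w+b_n^g .
\]
Let $Y$ be generated from the parameters $(\theta+y/\sqrt N,\nu+\mu/\sqrt N)$ and a Brownian motion $\tilde W$. Let $P_{n,z}$ be the joint law of $Y$ and $\tilde W-c_n$. The marginal law of $Y$ is that of the original model, whatever $w$ and $g$ are. Under $P_{n,0}$ the observed path is the driving motion, and we call it $W$. Put $f_z\coloneqq\mathcal B(\dot L_y+A(\mu,w,g))$.

\begin{lem}\label{lem:lamn}
Let the errors be Gaussian. For each $z$, under $P_{n,0}$,
\[
\log\frac{dP_{n,z}}{dP_{n,0}}=G_n(f_z,g)-\tfrac12\|(f_z,g)\|_{\mathcal H}^2+o_P(1).
\]
\end{lem}
\begin{proof}
Let $\Delta_n$ be the change in $\log v$, defined pathwise by \eqref{eq:ibp}, when the parameters are perturbed and $W$ is replaced by $W+c_n$. Put $\delta_{ij}\coloneqq\mathcal B(e^{\Delta_n}-1)(t_i,x_{ij})$. By the Cameron--Martin formula, the log-likelihood ratio equals
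\[
-\int_0^1\dot c_n\cdot dW-\tfrac12\|\dot c_n\|_{L^2}^2+\sum_{i,j}\bigl(\delta_{ij}\varepsilon_{ij}-\tfrac12\delta_{ij}^2\bigr).
\]
The first two terms are $-\int\dot b_n^g\cdot dW-\frac12\|g\|_{L^2}^2+o_P(1)$.

The function $b_n^g$ vanishes at the dates. So Lemma~\ref{lem:path} and an integration by parts give
\[
\Delta_n(t_i,x)=\frac{(\dot L_y+A(\mu,w,0))(t_i,x)}{\sqrt N}+\int_0^{t_i}k'\bigl(\theta+\tfrac y{\sqrt N},t_i+x-s\bigr)\cdot b_n^g(s)\,ds+O\Bigl(\frac MN\Bigr).
\]
Here $A(\mu,w,0)=\mu(t+x)+\int_0^tk(t+x-s)\cdot w'(s)ds$ is bounded. Since $|b_n^g(s)|\le C\min(1/n,t_i-s)$, the integral in the display is at most $C\min(n^{-1/2-\gamma},n^{-1}x^{\gamma-1/2})$. Therefore
\[
\sup_{i,x}|\Delta_n(t_i,x)|\to0,\qquad\sqrt N|\Delta_n(t_i,x)|\le Mx^{\gamma-1/2}.
\]
The mean of $nb_n^g$ over $[t_{i-1},t_i]$ is $g(t_i^*)/\sqrt{12}$. Hence $\sqrt N\Delta_n-\dot L_y-A(\mu,w,g)\to0$ at the dates $t_i$, uniformly in $i$ and in $x\ge\delta$. It follows that $\sqrt N\delta_{ij}-f_z(t_i,x_{ij})$ tends to zero uniformly on $x_{ij}\ge\delta$ and is bounded by $Mx_{ij}^{\gamma-1/2}$. By \eqref{eq:short},
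\[
\sum_{i,j}\bigl(\delta_{ij}-N^{-1/2}f_z(t_i,x_{ij})\bigr)^2\to0,\qquad\sum_{i,j}\delta_{ij}^2\to\|f_z\|_{L^2}^2
\]
almost surely. The expansion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\textnormal{\ref{thm:eff}}]
(i) Let $s_y\coloneqq(\mathcal B\dot L_y,0)$. A function $\psi=\sum c_{pr}\psi_{pr}$ lies in $\mathcal A_K$ exactly when $c$ is orthogonal to every $\mathsf K(\theta)\mathsf w$. We have $c^\tr\Sigma c=\|\Psi(\psi)\|_{\mathcal H}^2$. By \eqref{eq:pair} and the It\^o product formula at fixed maturity,
\[
(\Psi(\psi),s_y)_{\mathcal H}=\int_0^1\langle\psi_t,\partial_yk\rangle\cdot dW_t-\frac12\int_0^1\langle\psi_t,\partial_y|k|^2\rangle\,dt=c^\tr\partial_y\mathsf Z(\theta,\mathsf W).
\]
The dual form of the least squares problem \eqref{eq:IK} is therefore
\[
y^\tr\mathcal I_Ky=\max_{0\ne\psi\in\mathcal A_K}\frac{(\Psi(\psi),s_y)_{\mathcal H}^2}{\|\Psi(\psi)\|_{\mathcal H}^2}.
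\]
This increases to the squared norm of the projection of $s_y$ onto $\mathcal M$. By Lemma~\ref{lem:dual}, the limit is the squared distance from $s_y$ to $\mathcal T$, which is $y^\tr\mathcal Iy$.

(ii) Section~\ref{sec:normal} covers every sequence in $\mathcal C$. Hence $\mathcal R_n(\hat\theta_K,\mathcal C)\to E[\ell(\mathcal I_K^{-1/2}\zeta)]$. Now use (i) and dominated convergence.

(iii) By (ii), only the lower bound remains. Write $G_n(f_z,g)=z^\tr S_n$ and $\|(f_z,g)\|_{\mathcal H}^2=z^\tr\mathsf Jz$. By Lemma~\ref{lem:clt}, $(S_n,\mathsf J)\to(S,\mathsf J)$ in law, where $S$ is $\mathcal N(0,\mathsf J)$ given $\mathsf J$. Let $\pi\coloneqq\mathcal N(0,\sigma^2\mathrm{Id})$ and, for $0<B\le\infty$,
\[
\Phi_B(S,\mathsf J)\coloneqq\inf_{t\in\R^q}\int_{|z|\le B}\ell(t-y)\exp\bigl(z^\tr S-\tfrac12z^\tr\mathsf Jz\bigr)\pi(dz).
\]
Fix $B<\infty$, so that $\Phi_B$ is continuous, and let $\mathcal C$ be the set of $(y,\mu)$ with $|z|\le B$. Write $\Lambda_n(z)\coloneqq dP_{n,z}/dP_{n,0}$ and $\tilde\Lambda_n(z)\coloneqq\exp(z^\tr S_n-\frac12z^\tr\mathsf Jz)$. Bounding the maximal risk by the Bayes risk, we get for every $T$
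\[
\mathcal R_n(T,\mathcal C)\ge E_{n,0}\Bigl[\Bigl(\Phi_B(S_n,\mathsf J)-\|\ell\|_\infty\int_{|z|\le B}(\tilde\Lambda_n-\Lambda_n)^+d\pi\Bigr)^+\Bigr].
\]
The last integral tends to zero in probability, by Lemma~\ref{lem:lamn} and the tightness of $\sup_{|z|\le B}\tilde\Lambda_n(z)$. So $\liminf_n\inf_T\mathcal R_n(T,\mathcal C)\ge E[\Phi_B(S,\mathsf J)]$. As $B\to\infty$, this increases to $E[\Phi_\infty(S,\mathsf J)]$.

Once normalized, the measure $\exp(z^\tr S-\frac12z^\tr\mathsf Jz)\pi(dz)$ is Gaussian with covariance $(\mathsf J+\sigma^{-2}\mathrm{Id})^{-1}$. Its total mass has conditional mean one given $\mathsf J$. Let $\Gamma$ be the upper left $q\times q$ block of this covariance. Anderson's lemma \cite{Anderson} states that $E[\ell(X+t)]\ge E[\ell(X)]$ for centered Gaussian $X$ and all $t$. It gives $E[\Phi_\infty(S,\mathsf J)]=E[\ell(\Gamma^{1/2}\zeta)]$. Finally,
\[
y^\tr\Gamma^{-1}y=\inf_{z'}\bigl(z^\tr\mathsf Jz+\sigma^{-2}|z|^2\bigr).
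\]
Let $\sigma\to\infty$, and then let the triples run through a countable set that is dense for the norm $\|\mu\|_\infty+\|w\|_{L^2}+\|g\|_{L^2}$. By \eqref{eq:I} and \eqref{eq:Abound}, $\Gamma^{-1}\downarrow\mathcal I$ almost surely. Dominated convergence finishes the proof.
\end{proof}

\section{Estimation of Roughness}\label{sec:rough}
We work under the hypotheses of Proposition~\ref{pro:H}. All bounds below are uniform in $k\in\mathscr K$. Note that $nh\to\infty$, $1/n\le CN^{-1/2}$ and $Nh^2\ge n^{2\kappa}/C$. Put
\[
z_l^{(r)}\coloneqq\frac{Z_l^{(r)}}{h^{1/2}s_r^{H-1/2}},\qquad
X_l\coloneqq h^{-1/2}\sum_ia_l(t_i^*)(W_{t_i}-W_{t_{i-1}}),\qquad
\omega\coloneqq h^{-1/2}\epsilon_n .
\]
The $X_l$ are i.i.d.\ centered Gaussian vectors whose covariance tends to $\mathrm{Id}_m$. Let $\bar\eta\coloneqq\eta\int\phi(x)x^{H-1/2}dx$. Its norm is bounded above and away from zero.

\begin{lem}\label{lem:blocks}
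For large $n$,
\[
z_l^{(r)}=\pi_r\cdot X_l+u_l^{(r)}+e_l^{(r)}+O(Mn^{-2}),
\]
where the last term is $\mathscr F$-measurable and the following holds.
\begin{enumerate}
\item The $\pi_r$ are deterministic, $\pi_r=\bar\eta+o(1)$, and $\pi_2-\pi_1=O(h^\beta)$.
\item The $u_l^{(r)}$ are $\mathscr F$-measurable and centered Gaussian, with standard deviation at most $C/(ns_r)$. They are independent over $l$ and independent of $(X_l)_l$.
\item Given $\mathscr F$, the $e_l^{(r)}$ are centered and independent over $(l,r)$. They satisfy $\|e_l^{(0)}\|_4\le Mn^{-\kappa}\log n$, $\|e_l^{(1)}\|_4+\|e_l^{(2)}\|_4\le M\omega$ and $\|e_l^{(1)}\|_2\ge\omega/M$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply \eqref{eq:signal} to $\psi=a_l\otimes\phi^{(r)}$. The drift is a multiple of $\sum_ia_l(t_i^*)$, which vanishes by the symmetry of $a$. Let $F_r(y)\coloneqq\langle\phi^{(r)},k(\cdot+y)\rangle$, and let $\bar F_r$ be its mean over $|y|\le1/(2n)$. Put $\pi_r\coloneqq s_r^{1/2-H}\bar F_r$ and
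\[
u_l^{(r)}\coloneqq h^{-1/2}s_r^{1/2-H}\sum_ia_l(t_i^*)\int_{t_{i-1}}^{t_i}\bigl(F_r(t_i^*-s)-\bar F_r\bigr)\cdot dW_s .
\]
The integrands have mean zero on each interval, and $|F_r'|\le Cs_r^{H-3/2}$. This proves (ii).

Let $U_s$ be the uniform density on $[-s/2,s/2]$. Then $\bar F_r=\langle\phi^{(r)}*U_{1/n},k\rangle$, and \eqref{eq:class} gives $\pi_r=\bar\eta+o(1)$. By the choice of $\phi^{(2)}$, the function $\phi^{(2)}*U_{1/n}=\phi_{2h}*U_{2/n}$ is the exact dilation by two of $\phi_h*U_{1/n}$. Hence
\[
\pi_2-\pi_1=h^{1/2-H}\int(\phi_h*U_{1/n})(x)\bigl[2^{1/2-H}k(2x)-k(x)\bigr]dx=O(h^\beta).
\]

Let $e_l^{(r)}$ be the sum \eqref{eq:noise}, conditionally centered and normalized as $z_l^{(r)}$ is. Different blocks use disjoint dates. The three scales use disjoint tenors, lying in $(s_r/2,s_r)$. This gives the independence. At most $nh$ of the $f_i$ are nonzero, and they satisfy $|f_i^{(p)}|\le C(nh)^{-1}s_r^{-1-p}$ for $p\le2$. By Lemma~\ref{lem:date}, the sum has conditional mean $O(M(ds_r)^{-R/3})=O(Mn^{-3})$, and its centered version has $L^4$ norm at most $M(Nhs_r)^{-1/2}$. After normalization these bounds are at most $Mn^{-2}$ and $MN^{-1/2}h^{-1}s_r^{-H}$, which gives the upper bounds in (iii).

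For the lower bound, take $r=1$. The terms $\mathcal E_i'$ are of smaller order by the factor $d_h^{-1/10}$, so we consider $\sum_i\mathcal E_i(f_i)$. Replacing the sums over $j$ by integrals changes its conditional variance by $O(Md_h^{-1}(Nh^2)^{-1})$. The tenors exceed $h/2$ and the support of $f_i$ has length less than $h$. By Poincar\'e's inequality, the variance is, up to this error, at least
\[
\frac1{Md}\sum_ih^2\int\bigl((f_i/V_{t_i})'\bigr)^2du\ge\frac1{Md}\sum_i\int f_i^2\,du=\frac{\|D(a\otimes\phi)\|_{L^2}^2+o(1)}{MNh^2}.
\]
Since $D(a\otimes\phi)\ne0$, dividing by $h^{2H}$ gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\textnormal{\ref{pro:H}}]
Write $\av$ for the average over the $\lfloor1/h\rfloor$ blocks. By Lemma~\ref{lem:blocks} and the law of large numbers,
\[
\av(Xz^{(0)})=\bar\eta+o_P(1),\qquad\av\bigl((z^{(0)})^2\bigr)=|\bar\eta|^2+o_P(1),\qquad\av\bigl((z^{(0)})^4\bigr)=O_P(1).
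\]
Let $r\in\{1,2\}$, and let $\mathscr G$ be generated by $\mathscr F$ and the $z_l^{(0)}$. Conditioning on $\mathscr G$ gives $\av(e^{(r)}z^{(0)})=O_P(h^{1/2}\omega)=O_P(\epsilon_n)$.

The products $u_l^{(r)}(\pi_0\cdot X_l+e_l^{(0)})$ are centered and uncorrelated over $l$. Their average is $O_P(h^{1/2}/(nh))$. By the Cauchy--Schwarz inequality, $\av(u^{(r)}u^{(0)})=O_P(n^{-2}h^{-1}\log n)$. Hence
\[
\av(u^{(r)}z^{(0)})=O_P(n^{-1}h^{-1/2})=O_P(h^H\epsilon_n).
\]
Put $e_l\coloneqq e_l^{(2)}-e_l^{(1)}$. We have shown that $\av(z^{(r)}z^{(0)})=|\bar\eta|^2+o_P(1)$ and that
\begin{equation}\label{eq:ratio}
2^{\hat H(h)-H}-1=\frac{\av\bigl((z^{(2)}-z^{(1)})z^{(0)}\bigr)}{\av(z^{(1)}z^{(0)})}=\frac{\av(ez^{(0)})+O_P(h^\beta+h^H\epsilon_n)}{|\bar\eta|^2+o_P(1)} .
\end{equation}
This proves the rate.

Now let $h^\beta=o(\epsilon_n)$. Given $\mathscr G$, the $e_l$ are independent and centered, with $\omega/M\le\|e_l\|_2\le\|e_l\|_4\le M\omega$. Also $\sum_l(z_l^{(0)})^4/(\sum_l(z_l^{(0)})^2)^2=O_P(h)$. Lyapunov's theorem and Chebyshev's inequality give
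\[
\frac{\sum_le_lz_l^{(0)}}{\bigl(\sum_le_l^2(z_l^{(0)})^2\bigr)^{1/2}}\to\mathcal N(0,1),
\]
and show that $\av(e^2(z^{(0)})^2)$ has exact order $\omega^2$ in probability. The remainder in \eqref{eq:ratio} is thus negligible.

It remains to replace $e_l$ in the denominator by the residual $\hat e_l\coloneqq z_l^{(2)}-2^{\hat H(h)-H}z_l^{(1)}$ that appears in $\hat s(h)$. By Lemma~\ref{lem:blocks} and \eqref{eq:ratio},
\[
\av\bigl((\hat e-e)^4\bigr)^{1/4}=O_P\bigl(\epsilon_n(1+\omega)+h^\beta+(nh)^{-1}\bigr).
\]
This is $o_P(\omega)$, because $\epsilon_n=h^{1/2}\omega\to0$ and $(nh)^{-1}\le Ch^H\omega$. The Cauchy--Schwarz inequality justifies the replacement, and the limit theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\textnormal{\ref{thm:H}}]
(i) At the scale $h(H_+)$ we have $\epsilon_n\le Ch^\beta$ for every $H\le H_+$. So Proposition~\ref{pro:H} gives $(\tilde H-H)\log N\to0$ in probability, uniformly on $\mathscr K$. With probability tending to one, $h(\tilde H)$ is then one of $h(H)/2$, $h(H)$ and $2h(H)$, and it is at least $h(H_-)$. At each such deterministic scale the proposition applies, and both $h^\beta$ and $\epsilon_n$ have order $r_N(H)$. A union bound completes the proof.

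(ii) It suffices to use kernels with one nonzero component. Let $h\coloneqq h_N(H_0)$, $\delta\coloneqq2ch^\beta$ and $H_1\coloneqq H_0-\delta$. Fix a smooth $\chi\colon[0,\infty)\to[0,1]$ equal to one on $[0,1]$ and to zero on $[2,\infty)$. Define $k_0(x)\coloneqq x^{H_0-1/2}$ and
\[
k_1(x)\coloneqq k_0(x)e^{-\delta\chi(x/h)\log(x/h)}=h^\delta x^{H_1-1/2}e^{\delta(1-\chi(x/h))\log(x/h)} .
\]
Since $\delta\log(2/h)\to0$, both kernels satisfy the derivative bounds in \eqref{eq:class} for large $n$, with absolute constants $C_p^*$. The difference $x^{1/2-H_1}k_1(x)-h^\delta$ vanishes for $x\le h$. For $x>h$ it is at most $2\delta\log(x/h)\le4cx^\beta/\beta$. So, for small $c$ and large $n$, both kernels belong to $\mathscr K$, with indices $H_0$ and $H_1$.

The kernels agree on $[2h,2]$, and $\|k_1-k_0\|_{L^2}\le C\delta h^{H_0}$. Drive both models by the same $W$. Their forward variances agree at tenors above $2h$. At shorter tenors, their logarithms differ by a Gaussian variable whose mean and standard deviation are $O(\delta h^{H_0})$. The forward variances have bounded moments of all orders, so they differ by $O(\delta h^{H_0})$ in $L^2(P)$. The two values of $I_t^{t+x}$ therefore differ by at most $C\delta h^{H_0}\min(x,2h)$ in $L^2(P)$.

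Given $W$, the quotes are independent and Gaussian. Hence the Kullback--Leibler divergence between the two laws of $(W,Y)$ is at most
\[
C\delta^2h^{2H_0}\sum_{i,j}\min(1,2h/x_{ij})^2\le CN\delta^2h^{2H_0+1}=4Cc^2 .
\]
For small $c$, Pinsker's inequality bounds their total variation distance by $1/2$. Since $H_0-H_1=2c\,r_N(H_0)$, any estimator errs by at least $c\,r_N(H_0)$ with probability at least $1/4$ under one of the two laws.
\end{proof}

\end{document}
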